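\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\EB}{\mathrm{EB}}

\begin{document}

\title[A fourth moment theorem for delayed Brownian motion]{A fourth moment theorem for Brownian motion delayed by inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60F17, 40E05; Secondary 60G51, 60K50, 37A40}

\begin{abstract}
We consider the subdiffusion $X(t)=B(S(t))$, where $B$ is a Brownian motion and $S$ is the inverse of an arbitrary strictly increasing subordinator with Laplace exponent $f$. Our main result is that a single ratio of moments decides whether $X$ has a scaling limit. The kurtosis of $X(t)$, or the ratio of any two of its $L^p$-norms, converges if and only if $f$ is regularly varying, and then the rescaled process converges to the fractional kinetics process. For the kurtosis we obtain an error bound of optimal order. It follows that the ergodicity breaking parameter converges exactly when time averages obey a Mittag-Leffler limit law, and that the converse Darling--Kac theorem needs only the first two moments. The proofs rest on a non-linear Mercerian theorem for convolution powers.
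\end{abstract}

\maketitle

\section{Introduction}

Let $T(x)$, $x\geq 0$, be a subordinator on a probability space $(\Omega,\mathcal F,\Prob)$. Its law is encoded in a Bernstein function $f$, see \cite{Bertoin,SSV}:
\[
    \E e^{-uT(x)}=e^{-xf(u)},\qquad
    f(u)=\lambda u+\int_{(0,\infty)}(1-e^{-uy})\,\nu(dy).
\]
Our only standing assumption is that $\lambda>0$ or $\nu(0,\infty)=\infty$. Then $T$ is strictly increasing, and the \emph{inverse subordinator}
\[
    S(t)=\inf\{x>0 : T(x)>t\},\quad t\geq 0,
\]
has continuous paths. If $B$ is an independent standard Brownian motion, we call $X(t)=B(S(t))$ the \emph{delayed Brownian motion} with exponent $f$. It models a diffusing particle that is held in traps, the trapping times being the jumps of $T$.

We identify a measure $W$ on $[0,\infty)$ with its distribution function $W(t)=W([0,t])$, and we write
\[
    \hat W(u)=\int_{[0,\infty)}e^{-ut}\,W(dt)=\E\, W(\tau/u),\quad u>0.
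\]
Here and below, $\tau$ is an independent standard exponential random variable. Since $S(\tau/u)$ is exponentially distributed with parameter $f(u)$, we have for every $p>0$
\begin{equation}\label{moments}
    \hat U_p=f^{-p},\qquad\text{where}\quad
    U_p(t)=\frac{\E S(t)^p}{\Gamma(1+p)}=\frac{\E|X(t)|^{2p}}{\Gamma(1+p)\,\E|B(1)|^{2p}}.
\end{equation}
The mean square displacement $U(t)=U_1(t)=\E X(t)^2$ is the renewal function of $T$. It is continuous and subadditive, and \eqref{moments} gives
\begin{equation}\label{ui}
    \E S(t)^k=k!\,U^{*k}(t)\leq k!\,U(t)^k,\quad k\in\mathbb N.
\end{equation}
In particular, the \emph{kurtosis} of $X(t)$ is
\begin{equation}\label{kurtosis}
    \kappa(t)=\frac{\E X(t)^4}{(\E X(t)^2)^2}=6\,\frac{U*U(t)}{U(t)^2}\in[3,6].
\end{equation}

The basic example is the stable one. For $0<\alpha\leq 1$ let $S_\alpha$ be the inverse subordinator with exponent $u^\alpha/\Gamma(1+\alpha)$, and put $S_0(t)=\tau$ for $t>0$. The variable $S_\alpha(1)$ has the Mittag-Leffler distribution with mean one. The \emph{fractional kinetics process} $X_\alpha=B(S_\alpha)$ has variance $t^\alpha$ and constant kurtosis
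\[
    \kappa_\alpha=\frac{6\,\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)},
\]
which decreases from $\kappa_0=6$ to the Gaussian value $\kappa_1=3$. It is classical that $X_\alpha$ is the large-time scaling limit of $X$ if $f$ is regularly varying at zero with index $\alpha$, cf.\ \cite{Bingham,MeerschaertScheffler}. This covers the tempered stable and the usual distributed order models. It does not cover, for instance, log-periodic trapping times, which have different limit laws along different subsequences \cite{KeveiTerhesiu}.

Magdziarz and Schilling \cite{MS} studied $X$ for general $f$. They proved that a stationary version of its increments is mixing if $\E T(1)<\infty$, and they pointed to \emph{weak ergodicity breaking} as the phenomenon that takes over if $\E T(1)=\infty$. In physics this phenomenon is measured by one number, the \emph{ergodicity breaking parameter} $\EB(t)$, which is the relative variance of a time average over $[0,t]$. For power-law trapping times, He, Burov, Metzler and Barkai \cite{HBMB} found that the normalized time average is asymptotically Mittag-Leffler distributed and that $\EB(t)\to\kappa_\alpha/3-1$; see \cite{MJCB} for a survey. Such computations lead from the trapping law to the observed number. An observer faces the opposite problem. If $\kappa(t)$ or $\EB(t)$ settles down to a constant, must the motion be attracted to fractional kinetics, or can an irregular trapping law produce the same value?

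The closest earlier result is the converse theorem of Darling and Kac \cite{DK}, see also \cite[Section 8.11]{BGT}. It derives regular variation from the convergence of the \emph{whole distribution} to a non-degenerate limit. Statements that derive regular variation from the limit of one ratio are called Mercerian. The theory of Drasin, Shea and Jordan \cite{DrasinShea}, \cite[Chapter 5]{BGT} compares a function with a linear transform of itself, and so it does not apply to \eqref{kurtosis}. Kevei \cite{Kevei} has recently solved the Dynkin--Lamperti problem, a Mercerian problem in which the renewal function is multiplied by the tail of the waiting time. To our knowledge, the question for ratios of moments has not been answered before.

We show that one ratio suffices, with no assumption on $f$. \emph{If $\kappa(t)$ converges as $t\to\infty$, then $f$ is regularly varying at zero and $X(t\,\cdot)/\sqrt{U(t)}$ converges to $X_\alpha$, where $\kappa_\alpha$ is the limit.} The same is true for $\|X(t)\|_p/\|X(t)\|_q$ with arbitrary real $0<q<p$, for small times, and for sequences of different subordinators. We borrow the name of the result from the theorem of Nualart and Peccati \cite{NualartPeccati} on Wiener chaos, which was made quantitative in \cite{NourdinPeccati}. The mechanism here is different. The kurtosis at one time does not determine the law at that time, and the proof has to link all time scales. We show that the local exponent $tW'(t)/W(t)$ of a limiting moment function $W$ is harmonic for a Markov chain which runs backwards in time, and we prove a Liouville theorem for this chain.

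Section 2 contains the fourth moment theorem, which is our main result, and the Mercerian theorem behind it. In Section 3 we bound the distance from fractional kinetics linearly in terms of $|\kappa-\kappa_\alpha|$. In Section 4 we determine all subordinators for which $\EB(t)$ converges, and we strengthen the converse Darling--Kac theorem.

\section{Asymptotic behaviour of moments}

We write $\|Y\|_p=(\E|Y|^p)^{1/p}$ for all $p>0$. A constant multiple of a delayed Brownian motion is, in law, again a delayed Brownian motion, so the normalization in the following theorem is no restriction.

\begin{theorem}[Fourth moment theorem]\label{main}
Let $X_n$ be delayed Brownian motions with exponents $f_n$ and $\E X_n(1)^2=1$. Fix $0<q<p$. The following assertions are equivalent.

\textup{(i)} There is a constant $\ell<\infty$ such that $\|X_n(t)\|_p/\|X_n(t)\|_q\to\ell$ for all $t$ in a dense subset of $(0,\infty)$.

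\textup{(ii)} There is $\alpha\in[0,1]$ such that $f_n(u)/f_n(1)\to u^\alpha$ for all $u>0$.

\textup{(iii)} There is $\alpha\in[0,1]$ such that $X_n\to X_\alpha$ in the sense of finite-dimensional distributions.

\noindent In this case \textup{(i)} holds for every $t>0$, and $\alpha$ is the unique solution of the equation $\|X_\alpha(1)\|_p/\|X_\alpha(1)\|_q=\ell$. If $\alpha>0$, then $X_n\to X_\alpha$ weakly in $C[0,\infty)$.
\end{theorem}

The new implication is (i)$\Rightarrow$(ii), and the kurtosis is the case $p=4$, $q=2$. The process $X(t_n\,\cdot)/\sqrt{U(t_n)}$ is a delayed Brownian motion with exponent $U(t_n)f(u/t_n)$. Applying the theorem along arbitrary sequences $t_n$, we get the following result.

\begin{corollary}\label{single}
Let $0<q<p$. The ratio $\|X(t)\|_p/\|X(t)\|_q$ converges as $t\to\infty$ if and only if $f$ is regularly varying at zero. If $\alpha$ is the index of $f$, then $X(t\,\cdot)/\sqrt{U(t)}\to X_\alpha$ as in Theorem \ref{main}. The same holds as $t\to 0$, with regular variation of $f$ at infinity.
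\end{corollary}

\begin{rem}
One time is not enough in (i). For $f(u)=u+\theta(1-e^{-2u})$ we have $S(1)\overset{d}{=}\min\{1,\tau/\theta\}$. As $\theta$ varies, $\kappa(1)$ takes every value in $(3,6)$. But $S(1)$ is non-constant and has an atom, so $X(1)$ is never distributed like a multiple of some $X_\alpha(1)$.
\end{rem}

Theorem \ref{main} will follow from a characterization of power functions. Denote by $\M$ the set of non-zero measures $W$ on $[0,\infty)$ such that $\hat W(u)<\infty$ for all $u>0$. Note that $W(t)\leq e^{ut}\hat W(u)$. For $r>1$ put
\[
    C_r(\rho)=\frac{\Gamma(1+r\rho)}{\Gamma(1+\rho)^r},\quad\rho\geq 0.
\]
Since $\Gamma'/\Gamma$ is strictly increasing, so is $C_r$, and $C_r(0)=1$.

\begin{theorem}[Rigidity]\label{rigidity}
Let $r>1$ and $W\in\M$. Assume that $\hat W^{r-1}$ is completely monotone and that, for some constant $C$,
\begin{equation}\label{equation}
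    \E\big[W(\tau/u)^r\big]=C\,\hat W(u)^r\quad\text{for all } u>0.
\end{equation}
Then $W(t)=W(1)t^\rho$ for $t>0$, where $\rho\geq 0$ and $C_r(\rho)=C$.
\end{theorem}

Complete monotonicity is automatic if $r$ is an integer. No continuity of $W$ is assumed. We prepare the proof with several lemmas.

\begin{lemma}\label{compact}
Let $r>1$, $W_n\in\M$ and $\hat W_n(1)=1$. Assume that
\[
    \E[W_n(\tau/u)^r]/\hat W_n(u)^r\to C<\infty\quad\text{for every } u>0.
\]
Then, along a subsequence, $W_n\to W$ vaguely and $\hat W_n\to\hat W$ pointwise, where $W\in\M$ satisfies \eqref{equation}.
\end{lemma}

\begin{proof}
Put $\theta=(r+1)/(2r)<1$. For any $V\in\M$, H\"older's inequality and $\E e^{\tau/2}=2$ give
\begin{equation}\label{holder}
    \hat V(\theta u)=\theta\,\E\big[V(\tau/u)e^{(1-\theta)\tau}\big]\leq 2\,\|V(\tau/u)\|_r .
\end{equation}
By induction, $\sup_n\hat W_n(\theta^k)<\infty$ for all $k\in\mathbb N$. Hence $\sup_{n,t}e^{-\epsilon t}W_n(t)<\infty$ for every $\epsilon>0$. Now apply Helly's selection theorem and dominated convergence.
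\end{proof}

By Jensen's inequality $C\geq 1$ in \eqref{equation}, and $C=1$ forces $W$ to be constant on $(0,\infty)$. This proves Theorem \ref{rigidity} for $C=1$. From now on we fix $r>1$ and $C>1$, put $c=1/C$, and denote by $\W$ the class of all $W$ satisfying the assumptions of Theorem \ref{rigidity}. Until the end of its proof, $A$ stands for positive constants which depend only on $r$ and $C$ and may change from line to line.

The class $\W$ is invariant under the rescalings $W\mapsto b_1W(b_2\,\cdot)$. Pointwise limits of completely monotone functions are completely monotone, so $\W_1=\{W\in\W:\hat W(1)=1\}$ is sequentially compact by Lemma \ref{compact}. For $W\in\W$, Bernstein's theorem provides $K\in\M$ with $\hat K=\hat W^{r-1}$. Then \eqref{equation} is equivalent to
\begin{equation}\label{convolution}
    G(t):=W*K(t)=c\,W(t)^r,\quad t\geq 0.
\end{equation}

\begin{lemma}\label{bounds}
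There is $\beta>0$ such that, for all $W\in\W$, $t>0$ and $0\leq s\leq t$,
\begin{gather*}
    0<W(2t)\leq AW(t),\qquad W(s)\leq A(s/t)^\beta W(t),\\
    A^{-1}W(t)^{r-1}\leq K(t)\leq AW(t)^{r-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $V$ be $W$ or $K$. From \eqref{equation} and \eqref{holder} we get $\hat V(u/2)\leq A\hat V(u)$. For a sufficiently large constant $b$ this yields
\[
    \hat V(u)\leq V(b/u)+e^{-b/2}\hat V(u/2)\leq V(b/u)+\tfrac12\hat V(u).
\]
Thus $A^{-1}\hat V(1/t)\leq V(t)\leq e\hat V(1/t)$, and the first and third assertions follow.

Letting $u\to\infty$ in \eqref{equation} gives $W(0)^r=CW(0)^r$, so $\hat W(\infty)=W(0)=0$. There is $b'>1$ such that $\hat W(b')\leq\frac12$ for all $W\in\W_1$. Indeed, otherwise we find $W_n\in\W_1$ with $\hat W_n(n)>\frac12$, and a limit point $W\in\W_1$ has $\hat W\geq\frac12$ everywhere. By rescaling, $\hat W(b'u)\leq\frac12\hat W(u)$ for all $W\in\W$ and $u>0$. This gives the second assertion.
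\end{proof}

The key observation is that \eqref{convolution} leads to a \emph{linear} equation with two explicit solutions. We extend all measures by zero to the negative half-line, and we set
\[
    a(t)=\int_0^1\big(W(t-)+y\,W(\{t\})\big)^{r-1}dy\in\big[W(t-)^{r-1},\,W(t)^{r-1}\big].
\]

\begin{lemma}\label{linear}
For $W\in\W$, the measures $\mu_0(dt)=W(t)\,dt$ and $\mu_1(dt)=t\,W(dt)$ solve
\begin{equation}\label{lineq}
    (K*\mu)(dt)=c\,a(t)\,\mu(dt).
\end{equation}
\end{lemma}

\begin{proof}
The measure $K*\mu_0$ has the density $G=cW^r$, and $a=W^{r-1}$ outside a countable set. This settles the case of $\mu_0$. Differentiating $\hat G=\hat W^r$ gives $\hat G'=r\hat K\hat W'$, that is, $t\,G(dt)=r(K*\mu_1)(dt)$. On the other hand, $G(dt)=c\,r\,a(t)\,W(dt)$ by \eqref{convolution} and the chain rule for monotone functions.
\end{proof}

We want to show that $\mu_1$ is a multiple of $\mu_0$. Define a Markov kernel $P$ on $(0,\infty)$ by
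\[
    P\phi(t)=\frac1{G(t)}\int_{[0,t)}\phi(t-y)\,W(t-y)\,K(dy).
\]
We have $P1=1$ because $W(0)=0$. Let $Z_0\geq Z_1\geq\dots$ be the corresponding chain, with law $\Prob_t$ if $Z_0=t$, and let $\sigma_b=\min\{n:Z_n\leq b\}$.

\begin{lemma}\label{chain}
For $t>b>0$ we have $\sigma_b<\infty$ $\Prob_t$-a.s., and
\[
    P\big(t,(0,b]\big)\leq A\,\frac{W(b)}{W(t)},\qquad
    \E_t\sum_{n<\sigma_b}\frac{W(b)}{W(Z_n)}\leq A.
\]
\end{lemma}

\begin{proof}
The first bound follows from $P(t,(0,b])\leq W(b)K(t)/G(t)$ and Lemma \ref{bounds}. The same lemma provides constants $\epsilon,\delta\in(0,\frac12)$ such that, for all $t>0$,
\[
    P\big(t,(0,(1-\epsilon)t]\big)\geq\frac{W(t/2)\big(K(t/2)-K(\epsilon t)\big)}{G(t)}\geq\delta .
\]
So the expected number of visits to each interval $(b(1-\epsilon)^{-k},b(1-\epsilon)^{-k-1}]$, $k\geq 0$, is at most $1/\delta$. In particular, $\sigma_b<\infty$. On the $k$-th interval $W(b)/W\leq A(1-\epsilon)^{k\beta}$, and we sum over $k$.
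\end{proof}

The measures $W$ and $K$ may a priori be singular, so we cannot expect $P$ to be smoothing. Instead, we follow the mass of an interval of length $h$ along the chain until the chain itself has come down to the scale $h$.

\begin{lemma}\label{harnack}
Let $W\in\W$.

\textup{(i)} We have $\mu_1=\psi\mu_0$ for a function $\psi$ with $0\leq\psi\leq A$.

\textup{(ii)} There is $L=L(r,C)>1$ with the following property. If $\mu\geq 0$ is a locally finite solution of \eqref{lineq} and $J_h(t)=\mu((t-h,t])/(hW(t))$, then
\[
    J_h(t)\geq\tfrac12\inf_{h<s\leq Lh}J_h(s)\quad\text{for all } h>0,\ t>Lh.
\]
\end{lemma}

\begin{proof}
(i) Fix $h>0$ and put $H(t)=\mu_1((t,t+h])/(hW(t))$ for $t>h$. On $(t,t+h]$ we have $a\geq W(t)^{r-1}$. Hence \eqref{lineq} gives
\[
    hG(t)H(t)\leq\int_{[0,t+h]}\mu_1\big((t-y,t-y+h]\big)\,K(dy).
\]
The part of the integral over $y\geq t-h$ is at most $\mu_1([0,2h])K(2t)$. By Lemma \ref{bounds}, this is bounded by $AhW(h)W(t)^{r-1}$. Therefore
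\[
    H(t)\leq\int_{(h,t]}H(s)\,P(t,ds)+A\,\frac{W(h)}{W(t)}.
\]
Iterating, we obtain for every $N$
\[
    H(t)\leq\E_t\big[H(Z_N);\,N<\sigma_h\big]+A\,\E_t\sum_{n<\sigma_h}\frac{W(h)}{W(Z_n)}.
\]
Since $H$ is bounded on $(h,t]$, the first term vanishes as $N\to\infty$, and Lemma \ref{chain} shows that $H(t)\leq A$. Thus $\mu_1((t,t+h])\leq A\mu_0((t,t+h])$ whenever $0<h<t$. This proves (i).

(ii) On $(t-h,t]$ we have $a\leq W(t)^{r-1}$, and so
\[
    PJ_h(t)\leq\frac{(K*\mu)((t-h,t])}{hG(t)}\leq J_h(t),\quad t>0.
\]
Thus $J_h(Z_n)$ is a non-negative supermartingale, and $J_h(t)\geq\E_tJ_h(Z_\sigma)$ for $\sigma=\sigma_{Lh}$. By Lemmas \ref{chain} and \ref{bounds},
\[
    \Prob_t(Z_\sigma\leq h)=\E_t\sum_{n<\sigma}P\big(Z_n,(0,h]\big)\leq A\,\frac{W(h)}{W(Lh)}\leq AL^{-\beta}.
\]
Choose $L$ such that the last expression is at most $\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
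Let $W\in\W$, and let $m$ be either the essential supremum or the essential infimum of $\psi$ on $(0,\infty)$. We will show that $C_r(m)=C$ in both cases. Since $C_r$ is injective, $\psi$ is then a.e.\ equal to a constant $\rho$ with $C_r(\rho)=C$, and $tW(dt)=\rho W(t)\,dt$ gives the claim.

\smallskip\noindent
Step I. For the appropriate choice of sign,
\[
    \mu=\pm(m\mu_0-\mu_1)=|m-\psi|\,\mu_0
\]
is a non-negative solution of \eqref{lineq}. The essential infimum of $|m-\psi|$ is zero. By Lebesgue's differentiation theorem there are $h_n>0$ and $t_n>Lh_n$ with $J_{h_n}(t_n)\to 0$. Lemma \ref{harnack}(ii) then provides $s_n\in(1,L]$ with $J_{h_n}(h_ns_n)\to 0$.

Put $W_n(t)=W(h_nt)/\hat W(1/h_n)$, so that $W_n\in\W_1$. Passing to a subsequence, we may assume that $W_n\to V\in\W_1$ and $s_n\to s\in[1,L]$. The non-negative measures $\pm(mW_n(t)\,dt-tW_n(dt))$ converge vaguely to
\[
    \mu_V(dt)=\pm\big(mV(t)\,dt-tV(dt)\big).
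\]
They assign to $(s_n-1,s_n]$ the mass $W_n(s_n)J_{h_n}(h_ns_n)\leq e^LJ_{h_n}(h_ns_n)$, which tends to zero. Hence $\mu_V\geq 0$, and $\mu_V$ vanishes on $I=(s-1,s)$.

\smallskip\noindent
Step II. Let $K_V$ be the measure with $\hat K_V=\hat V^{r-1}$. By Lemma \ref{linear}, $\mu_V$ solves the equation \eqref{lineq} associated with $V$. Therefore
\[
    \int\mu_V(I-y)\,K_V(dy)=0.
\]
The integrand is lower semicontinuous, so it vanishes on the support of $K_V$. By Lemma \ref{bounds} we have $K_V(0)=0<K_V(t)$ for all $t>0$, and so this support contains a point $y\in(0,1)$. Repeating the argument, we see that $\mu_V$ vanishes on all intervals $I-ky$, $k\geq 0$, and hence on $(0,s)$.

It follows that $V(t)=bt^m$ on $(0,s)$ for some $b>0$. As $u\to\infty$, we get
\[
    \hat V(u)\sim b\,\Gamma(1+m)u^{-m},\qquad
    \E[V(\tau/u)^r]\sim b^r\,\Gamma(1+rm)u^{-rm}.
\]
Since $V$ satisfies \eqref{equation}, we conclude that $C=C_r(m)$.
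\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_n$, $S_n$ and $U_{n,k}$ be the objects associated with $f_n$. Put $g_n=f_n/f_n(1)$ and $r=p/q$. As $g_n$ is increasing and concave,
\begin{equation}\label{concave}
    \min\{1,u\}\leq g_n(u)\leq\max\{1,u\}.
\end{equation}

(i)$\Rightarrow$(ii). The measures $W_n=f_n(1)^{q/2}U_{n,q/2}$ and $G_n=f_n(1)^{p/2}U_{n,p/2}$ have the transforms $g_n^{-q/2}$ and $g_n^{-p/2}$. By \eqref{moments}, assertion (i) says that $G_n(t)/W_n(t)^r\to c$ on a dense set $D$, where $c$ is a fixed positive multiple of $\ell^p$.

Because of \eqref{concave}, every subsequence has a further subsequence along which $W_n\to W$ and $G_n\to G$ vaguely, with pointwise convergence of the transforms. Then $W,G\in\M$ and $\hat G=\hat W^r$. Moreover, $\hat W^{r-1}=\lim g_n^{-(p-q)/2}$ is completely monotone by \eqref{moments}. For $t\in D$ we get
\[
    G(t-)\leq cW(t)^r\quad\text{and}\quad G(t)\geq cW(t-)^r.
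\]
By right-continuity, $G=cW^r$ everywhere. So \eqref{equation} holds with $C=1/c$, and Theorem \ref{rigidity} yields $\hat W(u)=u^{-\rho}$ with $C_r(\rho)=1/c$. This means that $g_n(u)\to u^\alpha$ with $\alpha=2\rho/q$, and $\alpha\leq 1$ by \eqref{concave}. Since $\alpha$ is determined by $\ell$, the whole sequence converges.

(ii)$\Rightarrow$(iii). This part is standard. By the continuity theorem for Laplace transforms \cite[XIII.1]{Feller}, $f_n(1)=f_n(1)U_{n,1}(1)\to 1/\Gamma(1+\alpha)$. Hence $f_n(u)\to u^\alpha/\Gamma(1+\alpha)$, and the finite-dimensional distributions of $T_n$ converge to those of the subordinator with this exponent. For $\alpha=0$ the limit is the $[0,\infty]$-valued process that jumps from $0$ to $\infty$ at time $\tau$. Since $\{S_n(t)\geq x\}=\{T_n(x)\leq t\}$ a.s., the finite-dimensional distributions of $S_n$ converge to those of $S_\alpha$. If $\alpha>0$, the limit is continuous, and monotonicity of the paths gives weak convergence in $C[0,\infty)$. Composition with the independent process $B$ preserves both modes of convergence.

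(iii)$\Rightarrow$(i). By \eqref{ui} and subadditivity, $\E S_n(t)^k\leq k!\lceil t\rceil^k$. So all absolute moments of $X_n(t)$ converge to those of $X_\alpha(t)$. By self-similarity, (i) holds for all $t>0$ with $\ell=\|X_\alpha(1)\|_p/\|X_\alpha(1)\|_q$. Finally, this $\ell^p$ is a fixed multiple of $1/C_r(\alpha q/2)$, so it determines $\alpha$.
\end{proof}

The same argument gives a purely analytic statement.

\begin{theorem}[Mercerian theorem]\label{mercer}
Let $r>1$, and let $W,K,G\in\M$ satisfy $\hat K(u)\sim\hat W(u)^{r-1}$ and $\hat G(u)\sim\hat W(u)^r$ as $u\to 0$. If
\[
    \lim_{t\to\infty}\frac{G(t)}{W(t)^r}=c\in(0,\infty),
\]
then $W$ is regularly varying at infinity with index $\rho\geq 0$, where $C_r(\rho)=1/c$. In particular, any $W\in\M$ for which $W*W(t)/W(t)^2$ has a positive limit is regularly varying.
\end{theorem}

\begin{proof}
As $u\to 0$, we have $\E[W(\tau/u)^r]\sim c^{-1}\hat G(u)\sim c^{-1}\hat W(u)^r$. Take any sequence $u_n\to 0$ and apply Lemma \ref{compact} to $W_n(t)=W(t/u_n)/\hat W(u_n)$. If $V$ is a limit point, then $\hat V^{r-1}$ is a pointwise limit of the completely monotone functions $\hat K(u_n\,\cdot)/\hat K(u_n)$. By Theorem \ref{rigidity}, $\hat V(u)=u^{-\rho}$. Thus $\hat W$ is regularly varying at zero with index $-\rho$, and Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} completes the proof.
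\end{proof}

\section{Rate of convergence}

An observed kurtosis is only approximately constant, and only on a finite range of times. The next theorem shows that this already has consequences. Fix $\alpha\in(0,1]$ and put
\[
    \eta(t)=\sup_{0<s\leq t}\left|\frac{U(s)}{U(t)}-\Big(\frac st\Big)^\alpha\right|\in[0,1].
\]

\begin{theorem}\label{rate}
There are constants $A,\gamma>0$, depending only on $\alpha$, such that for every delayed Brownian motion and all $t>0$, $\xi\in\mathbb R$,
\begin{gather}
    \tfrac1{12}\,|\kappa(t)-\kappa_\alpha|\leq\eta(t)\leq A\sup_{0<s\leq t}\Big(\frac st\Big)^\gamma|\kappa(s)-\kappa_\alpha|,\label{rate1}\\
    \Big|\E e^{i\xi X(t)/\sqrt{U(t)}}-\E e^{i\xi X_\alpha(1)}\Big|\leq 2\xi^2\eta(t).\label{rate2}
\end{gather}
\end{theorem}

Thus, if $|\kappa-\kappa_\alpha|\leq\epsilon$ on $[t/L,t]$, then $\eta(t)\leq A(\epsilon+3L^{-\gamma})$. By \eqref{rate1}, the quantities $\sup_t\eta(t)$ and $\sup_t|\kappa(t)-\kappa_\alpha|$ are comparable, so the linear order is optimal.

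The proof is independent of Section 2. For fixed $t$ let $V(s)=U(t)(s/t)^\alpha$, and let $\Lambda_t$ be the image under $y\mapsto t-y$ of the measure $(U+V)/U(t)$ restricted to $[0,t]$. It has mass $2$ and no atoms. From $U*U-V*V=(U-V)*(U+V)$ we get
\begin{equation}\label{identity}
    \frac{\kappa(t)-\kappa_\alpha}{6}=\int_0^t\left(\frac{U(s)}{U(t)}-\Big(\frac st\Big)^\alpha\right)\Lambda_t(ds).
\end{equation}
This gives the first inequality in \eqref{rate1}. For the second we use a decay of oscillation argument of the kind familiar from the regularity theory of jump processes, cf.\ \cite{BassLevin}.

\begin{lemma}\label{contraction}
There are $L>1$ and $A>0$, depending only on $\alpha$, such that
\[
    \eta(Lt)\leq\tfrac12\eta(t)+A\sup_{t\leq s\leq Lt}|\kappa(s)-\kappa_\alpha|,\quad t>0.
\]
\end{lemma}

\begin{proof}
By scaling it suffices to bound $\eta(L)$ in terms of $\eta=\eta(1)$, assuming $U(1)=1$. All constants depend only on $\alpha$. Put $g(s)=U(s)s^{-\alpha}$, so that $|g(s)-1|\leq\eta s^{-\alpha}$ on $(0,1]$.

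\smallskip\noindent
Step I. Define the Markov kernel $Q(t,ds)=z_t^{-1}(s/t)^\alpha\Lambda_t(ds)$. The normalizing constant satisfies $\frac12\leq z_t\leq 2$, since $V$ alone contributes $\kappa_\alpha/6$. By \eqref{identity},
\begin{equation}\label{almost}
    |Qg(t)-g(t)|\leq|\kappa(t)-\kappa_\alpha|\,g(t).
\end{equation}
The contribution of $V$ to $\Lambda_t$ has density at least $\alpha/t$. Hence
\begin{equation}\label{kernel}
    Q(t,ds)\geq\frac\alpha2\Big(\frac st\Big)^\alpha\frac{ds}{t}\ \text{ on }(0,t),\qquad
    \int s^{-\alpha}\,Q(t,ds)\leq 4t^{-\alpha}.
\end{equation}
Let $Z_n$ now be the chain with kernel $Q$, and let $\sigma_b$ be its entrance time into $(0,b]$. At each step the chain halves its position with probability bounded from below. So the expected number of visits to any interval $(b,2b]$ is bounded, and there is $A_1\geq 1$ with
\begin{equation}\label{overshoot}
    \E_tZ_{\sigma_b}^{-\alpha}\leq 4\,\E_t\sum_{n<\sigma_b}Z_n^{-\alpha}\leq A_1b^{-\alpha},\quad t>b.
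\end{equation}
Choose $N>1$ with $A_1N^{-\alpha}\leq\frac12$. By \eqref{overshoot} at the level $Nb$, the chain started at any $t>b$ visits $(b,Nb]$ with probability at least $\frac12$. Using \eqref{kernel} for the following step, we find $\delta\in(0,1)$ such that, for all $t>b>0$,
\begin{equation}\label{doeblin}
    \Prob_t(Z_{\sigma_b}\in\cdot\,)\geq\delta\,\mathrm{Unif}(b/2,b].
\end{equation}

\noindent
Step II. Put $v(t)=\E_tg(Z_{\sigma_1})$, so that $v=g$ on $(0,1]$. By \eqref{overshoot},
\begin{equation}\label{vbound}
    |v(s)-1|\leq A_1\eta\max\{1,s^{-\alpha}\},\quad s>0.
\end{equation}
Subadditivity of $U$ gives $g\geq\frac12$ on $(\frac12,1]$, and so $v\geq\delta/2$ on $(1,\infty)$ by \eqref{doeblin}.

Let $\omega(b)$ be the oscillation of $v$ on $(b,\infty)$, and let $1\leq b'<b$. If $m$ is the midpoint between the infimum and the supremum of $v$ on $(b',\infty)$, then \eqref{vbound} yields
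\[
    |v(s)-m|\leq\tfrac12\omega(b')+2A_1\eta\,(b'/s)^\alpha,\quad s>0.
\]
For $t>b$ we have $v(t)=\E_tv(Z_{\sigma_b})$. When we compare two such starting points, the common part \eqref{doeblin} of the entrance laws cancels. With \eqref{overshoot} we obtain
\[
    \omega(b)\leq(1-\delta)\,\omega(b')+4A_1^2\eta\,(b'/b)^\alpha .
\]
Since $\omega(1)\leq 2A_1\eta$, it follows for $R>1$ and $j\in\mathbb N$ that
\[
    \omega(R^j)\leq\big(2A_1(1-\delta)^j+4A_1^2\delta^{-1}R^{-\alpha}\big)\eta.
\]
We can therefore fix $b>1$, and then $L>b$, both depending only on $\alpha$, such that
\begin{equation}\label{choice}
    \omega(b)+2A_1\eta\,(b/L)^\alpha\leq\delta\eta/8 .
\end{equation}

\noindent
Step III. Let $\epsilon=\sup_{[1,L]}|\kappa-\kappa_\alpha|$. For $t\in(1,L]$ we have $g(t)\leq\lceil L\rceil$, and $\E_t\sigma_1$ is bounded by Step I. Hence, by \eqref{almost},
\[
    |g(t)-v(t)|=\Big|\E_t\sum_{n<\sigma_1}(Qg-g)(Z_n)\Big|\leq A_2\epsilon .
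\]
If $A_2\epsilon>\delta/4$, the assertion follows from $\eta(L)\leq 1$. Otherwise $g(L)\geq\delta/4$. We use \eqref{vbound} for $s\leq b$ and the definition of $\omega(b)$ for $s>b$ to get
\[
    \eta(L)=\sup_{0<s\leq L}\Big(\frac sL\Big)^\alpha\frac{|g(s)-g(L)|}{g(L)}
    \leq\frac4\delta\Big(\omega(b)+2A_1\eta\,(b/L)^\alpha+2A_2\epsilon\Big).
\]
Together with \eqref{choice}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Iterating Lemma \ref{contraction} and using $\eta\leq 1$, we get
\[
    \eta(t)\leq A\sum_{j=0}^\infty 2^{-j}\sup_{tL^{-j-1}\leq s\leq tL^{-j}}|\kappa(s)-\kappa_\alpha|.
\]
This implies \eqref{rate1} with $\gamma$ defined by $L^\gamma=3/2$.

In \eqref{rate2} we may assume that $t=1$ and $U(1)=1$. Put $z=\xi^2/2$, $V(s)=s^\alpha$, and
\[
    \Phi(s)=\E e^{i\xi X(s)}=\E e^{-zS(s)},\qquad \Phi_\alpha(s)=\E e^{-zS_\alpha(s)}.
\]
These are distribution functions of signed measures on $[0,\infty)$ of total variation at most $2$. Their transforms are $(1+z\hat U)^{-1}$ and $(1+z\hat V)^{-1}$. Therefore $\Phi-\Phi_\alpha=z(V-U)*\Phi*\Phi_\alpha$, and $|\Phi(1)-\Phi_\alpha(1)|\leq 4z\eta(1)$.
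\end{proof}

\section{Ergodic properties}

We now turn to time averages of the increments of $X$. Fix a lag $\Delta>0$ and a polynomially bounded Borel function $F\geq 0$ which is not a.e.\ zero. We assume that $F(0)=0$, so nothing is recorded while the particle stays in a trap. Put
\[
    \overline F(t)=\frac1t\int_0^tF\big(X(s+\Delta)-X(s)\big)\,ds,\qquad
    \EB(t)=\frac{\operatorname{Var}\overline F(t)}{(\E\overline F(t))^2}.
\]
For $F(x)=x^2$ these are the time-averaged mean square displacement and the ergodicity breaking parameter of \cite{HBMB}. We write $e_\alpha=\kappa_\alpha/3-1$.

\begin{theorem}[Ergodicity breaking]\label{breaking}
\textup{(i)} As $t\to\infty$, the following assertions are equivalent:
\begin{itemize}
\item[(a)] $\EB(t)$ converges;
\item[(b)] $\overline F(t)/\E\overline F(t)$ converges in distribution;
\item[(c)] $f$ is regularly varying at zero.
\end{itemize}
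If $\alpha$ is the index in \textup{(c)}, then the limits in \textup{(a)} and \textup{(b)} are $e_\alpha$ and $S_\alpha(1)$.

\smallskip
\textup{(ii)} Let $f$ be arbitrary and $\alpha\in(0,1]$. If $\limsup_{t\to\infty}\EB(t)<e_\alpha$, then there is $A>0$ such that $U(t)/U(s)\geq A^{-1}(t/s)^\alpha$ for all $t\geq s\geq 1$. If $\liminf_{t\to\infty}\EB(t)>e_\alpha$, then there is $A>0$ such that $U(t)/U(s)\leq A(t/s)^\alpha$ for all $t\geq s\geq 1$.
\end{theorem}

The link with Section 2 is the following version of Hopf's ratio ergodic theorem, cf.\ \cite{Aaronson}. In the physics literature this principle is discussed as conditional ergodicity \cite{ShafirBurov}.

\begin{lemma}\label{hopf}
As $t\to\infty$, we have $\overline F(t)/\E\overline F(t)-S(t)/U(t)\to 0$ in $L^p$ for every $p<\infty$. In particular, $\EB(t)=\kappa(t)/3-1+o(1)$.
\end{lemma}

\begin{proof}
Put $I(t)=t\overline F(t)$ and $\zeta_j=I(T(j+1))-I(T(j))$ for $j=0,1,\dots$. Each $\zeta_j$ is the same measurable function of the increments of the L\'evy process $(T,B)$ after time $j$. So the sequence $(\zeta_j)$ is stationary and ergodic.

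Only the set $D=\{s\in[0,T(1)]:S(s+\Delta)>S(s)\}$ contributes to $\zeta_0$. Its Lebesgue measure satisfies
\[
    \min\{T(1),\Delta\}\leq|D|\leq\lambda+\sum_{x\leq 1}\min\{T(x)-T(x-),\Delta\}.
\]
The right-hand side has all moments. So does $\sup_{s\leq T(1)+\Delta}|X(s)|$, because $S(T(1)+\Delta)\overset d=1+S(\Delta)$. Hence $\zeta_0$ has all moments. Given $T$, the increments $X(s+\Delta)-X(s)$ with $s\in D$ are non-degenerate Gaussian variables, so $\theta=\E\zeta_0>0$.

By Birkhoff's theorem, $I(T(n))/n\to\theta$ a.s. By the dominated ergodic theorem, $\zeta^*=\sup_{n\geq 1}I(T(n))/n$ has all moments; see \cite[Chapter 1]{Krengel}. Since $I$ is increasing and $T(S(t)-)\leq t\leq T(S(t))$, the ratio $I(t)/(1+S(t))$ is bounded by $\zeta^*$ and tends to $\theta$ a.s. Thus it converges in every $L^p$. H\"older's inequality, \eqref{ui} and $U(t)\to\infty$ now give $\|I(t)-\theta S(t)\|_p=o(U(t))$. In particular $\E I(t)\sim\theta U(t)$, and the lemma follows.
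\end{proof}

\begin{proof}[Proof of Theorem \ref{breaking}]
(i) By Lemma \ref{hopf}, (a) is equivalent to the convergence of $\kappa(t)$, and by Corollary \ref{single} this is equivalent to (c). If (c) holds, then $S(t)/U(t)\to S_\alpha(1)$ in distribution, as we saw in the proof of Theorem \ref{main}, and Lemma \ref{hopf} gives (b). Finally, (b) implies (a), since $\overline F(t)/\E\overline F(t)$ is bounded in $L^4$ for large $t$.

(ii) We use a variant of the P\'olya peak argument, cf.\ \cite{DrasinShea}. Put $g(t)=U(t)t^{-\alpha}$. In the first case there are $L,t_0>1$ such that $\kappa(t)<\kappa_\alpha-12L^{-\alpha}$ for $t\geq t_0$. For such $t$ we cannot have $g\geq g(t)$ on $[t/L,t]$, because the integrand in \eqref{identity} would then be at least $-L^{-\alpha}$. So for $t\geq s\geq t_0$ the minimum of $g$ over $[s,t]$ is attained in $[s,Ls]$. This gives $g(t)\geq L^{-\alpha}g(s)$.

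In the second case we have $\kappa(t)>\kappa_\alpha+12L^{-\alpha}$ for $t\geq t_0$, with suitable $L$ and $t_0$. Now $g\leq g(t)$ on $[t/L,t]$ is impossible, because the integrand would be at most $L^{-\alpha}$. So the maximum of $g$ over $[s,t]$ is attained in $[s,Ls]$, and $g(t)\leq\lceil L\rceil g(s)$ by subadditivity. In both cases the range $1\leq s\leq t_0$ only affects the constant.
\end{proof}

\begin{rem}
The function $f(u)/u$ is the transform of $t\mapsto\lambda+\int_0^t\nu(y,\infty)\,dy$. By Karamata's theorem, $\EB(t)\to 0$ if and only if the latter function is slowly varying. This includes the finite-mean setting of \cite{MS}, and also some subordinators with infinite mean. For all other subordinators there are exactly two possibilities. Either the time averages have a non-degenerate Mittag-Leffler limit law, or $\EB(t)$ oscillates forever, for every choice of $F$ and $\Delta$.
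\end{rem}

Theorem \ref{mercer} does not need independent trapping times. Let $N(t)$ be a non-negative, increasing, right-continuous process such that the functions $M_k(t)=\E N(t)^k/k!$ belong to $\M$ and
\begin{equation}\label{DKcondition}
    \hat M_k(u)\sim\hat M_1(u)^k\quad\text{as } u\to 0,\quad\text{for every } k\in\mathbb N.
\end{equation}
This relation is the starting point of Darling--Kac theory. It holds for renewal counting processes, for occupation times of Markov processes under the condition of \cite{DK}, and for occupation times of moment sets of infinite measure preserving transformations, see \cite{Aaronson} and \cite[Section 4]{AZ}.

\begin{theorem}[Converse Darling--Kac theorem from two moments]\label{DKconverse}
Assume \eqref{DKcondition}. If $\|N(t)\|_k/\|N(t)\|_j$ has a finite limit as $t\to\infty$ for one pair of integers $1\leq j<k$, then $\E N(t)$ is regularly varying with an index $\alpha\in[0,1]$, and $N(t)/\E N(t)\to S_\alpha(1)$ in distribution and with all moments.
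\end{theorem}

\begin{proof}
The limit is at least $1$, so Theorem \ref{mercer} applies with $W=M_j$, $K=M_{k-j}$, $G=M_k$ and $r=k/j$. By \eqref{DKcondition}, $\hat M_1$ is regularly varying at zero with index $-\alpha$, where $\alpha=\rho/j$. Karamata's theorem now gives
\[
    \frac{\E N(t)^n}{(\E N(t))^n}\xrightarrow[t\to\infty]{}\frac{n!\,\Gamma(1+\alpha)^n}{\Gamma(1+n\alpha)},\quad n\in\mathbb N.
\]
For $n=2$ the limit is at least $1$, that is, $C_2(\alpha)\leq 2=C_2(1)$. Hence $\alpha\leq 1$. The limits are the moments of $S_\alpha(1)$, and by \eqref{ui} they determine its law.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson}
J.~Aaronson, \emph{An Introduction to Infinite Ergodic Theory}, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{AZ}
J.~Aaronson and R.~Zweim\"uller, \emph{Limit theory for some positive stationary processes with infinite mean}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 256--284.

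\bibitem{BassLevin}
R.~F. Bass and D.~A. Levin, \emph{Harnack inequalities for jump processes}, Potential Anal. \textbf{17} (2002), 375--388.

\bibitem{Bertoin}
J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, Cambridge, 1996.

\bibitem{Bingham}
N.~H. Bingham, \emph{Limit theorems for occupation times of Markov processes}, Z. Wahrsch. Verw. Gebiete \textbf{17} (1971), 1--22.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, Cambridge, 1987.

\bibitem{DK}
D.~A. Darling and M.~Kac, \emph{On occupation times for Markoff processes}, Trans. Amer. Math. Soc. \textbf{84} (1957), 444--458.

\bibitem{DrasinShea}
D.~Drasin and D.~F. Shea, \emph{Convolution inequalities, regular variation and exceptional sets}, J. Analyse Math. \textbf{29} (1976), 232--293.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd ed., Wiley, New York, 1971.

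\bibitem{HBMB}
Y.~He, S.~Burov, R.~Metzler and E.~Barkai, \emph{Random time-scale invariant diffusion and transport coefficients}, Phys. Rev. Lett. \textbf{101} (2008), 058101.

\bibitem{Kevei}
P.~Kevei, \emph{The Dynkin--Lamperti problem}, preprint (2026), arXiv:2611.37249.

\bibitem{KeveiTerhesiu}
P.~Kevei and D.~Terhesiu, \emph{Darling--Kac theorem for renewal shifts in the absence of regular variation}, J. Theoret. Probab. \textbf{33} (2020), 2027--2060.

\bibitem{Krengel}
U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{MS}
M.~Magdziarz and R.~L. Schilling, \emph{Asymptotic properties of Brownian motion delayed by inverse subordinators}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4485--4501; arXiv:1311.6043.

\bibitem{MeerschaertScheffler}
M.~M. Meerschaert and H.-P. Scheffler, \emph{Limit theorems for continuous-time random walks with infinite mean waiting times}, J. Appl. Probab. \textbf{41} (2004), 623--638.

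\bibitem{MJCB}
R.~Metzler, J.-H. Jeon, A.~G. Cherstvy and E.~Barkai, \emph{Anomalous diffusion models and their properties: non-stationarity, non-ergodicity, and ageing at the centenary of single particle tracking}, Phys. Chem. Chem. Phys. \textbf{16} (2014), 24128--24164.

\bibitem{NourdinPeccati}
I.~Nourdin and G.~Peccati, \emph{Stein's method on Wiener chaos}, Probab. Theory Related Fields \textbf{145} (2009), 75--118.

\bibitem{NualartPeccati}
D.~Nualart and G.~Peccati, \emph{Central limit theorems for sequences of multiple stochastic integrals}, Ann. Probab. \textbf{33} (2005), 177--193.

\bibitem{SSV}
R.~L. Schilling, R.~Song and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{ShafirBurov}
D.~Shafir and S.~Burov, \emph{Conditional ergodicity and universal fluctuations in weak ergodicity breaking}, preprint (2026), arXiv:2603.16121.

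\end{thebibliography}

\end{document}
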